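\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{mainthm}{Main Theorem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\exc}{\mathrm{exc}}

\title{Coloring Squares of Planar Graphs\\ without 4-Cycles by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Cranston, and Pierron proved that forbidding a finite set of cycle lengths
in planar graphs $G$ forces $\chi(G^2)\le\Delta(G)+O(1)$ exactly when $4$ is
among the forbidden lengths. Their proof shows, by discharging, that $G^2$ is
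$(\Delta(G)+72)$-degenerate whenever $G$ is planar and has no 4-cycles. We obtain
the same bound in about a page, by applying one counting inequality twice. The
same count also gives a short proof of their second result: when $\Delta(G)$ is
large, the Alon--Tarsi number and the correspondence chromatic number of $G^2$
are at most $\Delta(G)+2$.
\end{abstract}

\section{Introduction}

Two distinct vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ if
their distance in $G$ is at most two. Each closed neighborhood of $G$ is a clique
of $G^2$, so $\chi(G^2)\ge\Delta+1$, where $\Delta=\Delta(G)$ is the maximum
degree. For planar graphs this lower bound can be far from the truth.
Wegner~\cite{Wegner} found examples that need $\lfloor\frac32\Delta\rfloor+1$
colors, and conjectured that these are extremal for $\Delta\ge8$. Havet et
al.~\cite{HHMR} confirmed this asymptotically, and a recent preprint of Lu and
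Wang~\cite{LuWang} proves it for all large $\Delta$.

Wegner's examples have many 4-cycles, and the picture changes when short cycles
are excluded. For large $\Delta$, the square of a planar graph can be colored
with $\Delta+2$ colors if the girth is at least 6~\cite{DKNS}, or even at least
5~\cite{BCP}; in both classes $\Delta+1$ colors can fail~\cite{BGINT}. Wang and
Cai~\cite{WangCai} excluded only 4-cycles and proved $\chi(G^2)\le\Delta+48$. See
also~\cite{ZHCL}, and the survey~\cite{Survey} for a fuller history. Choi,
Cranston, and Pierron~\cite{CCP} showed that 4 is the only length that matters.
Write $\cG_\cS$ for the class of planar graphs in which no cycle has its length
in $\cS$.

\begin{mainthm}[\cite{CCP}]
Let $\cS$ be a finite set of positive integers. Then $\chi(G^2)-\Delta(G)$ is
bounded above on $\cG_\cS$ if and only if $4\in\cS$.
\end{mainthm}

Our purpose is to give a simpler proof. The substance is the ``if'' direction,
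which is proved in~\cite{CCP} in the stronger form that $G^2$ is
$(\Delta+72)$-degenerate, using five reducible configurations and six discharging
rules. In Section~\ref{sec2} we prove this form directly. In each induced
subgraph of $G^2$, we ignore the neighbors that a vertex sees through its
heaviest neighbor in $G$, and show that on average at most 72 are left.
Section~\ref{sec3} is not needed for the Main Theorem. There we use the same
average to reprove the bound $\Delta+2$ of~\cite{CCP} for large $\Delta$.

The ingredients have precedents. Counts like our Key Lemma are standard for
sparse graphs. In closely related work, Knierim, Martinsson, and
Steiner~\cite{KMS} show by counting that planar graphs with no 4-cycles have a
vertex of low degree with at most one neighbor of high degree. Our summation over
all thresholds is in the spirit of the bound of Chiba and Nishizeki~\cite{CN} on
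$\sum_{uv\in E(G)}\min\{d(u),d(v)\}$. The ideas borrowed in Section~\ref{sec3} are
credited where they appear.

The ``only if'' direction is already short, and we use the construction
of~\cite{CCP}.

\begin{lem}\label{lem:construction}
If $\cS$ is finite and $4\notin\cS$, then $\chi(G^2)-\Delta(G)$ is unbounded on
$\cG_\cS$.
\end{lem}

\begin{proof}
Choose an odd $\ell\ge3$ with $2\ell\notin\cS$. Form $G$ from the cycle $C_\ell$
by replacing every edge with $m$ paths of length two. Each cycle of $G$ has length
$4$ or $2\ell$, so $G\in\cG_\cS$; also $\Delta(G)=2m$. Among the $\ell m$ middle
vertices, two can share a color in $G^2$ only if they come from disjoint edges of
$C_\ell$. So each color appears on at most $(\ell-1)/2$ of them, and
$\chi(G^2)\ge 2\ell m/(\ell-1)=\Delta(G)+2m/(\ell-1)$. Now let $m$ grow.
\end{proof}

\section{Graphs with no 4-cycles}\label{sec2}

From now on $G$ is a planar graph with no 4-cycles, and $\Delta=\Delta(G)$. The
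open and closed neighborhoods $N(v)$ and $N[v]$ are taken in $G$ unless a
subscript says otherwise. We write $a^+$ for $\max\{a,0\}$. Note that $G^2[X]$ is
the subgraph of $G^2$ induced by $X$, so its edges may come from paths through
vertices outside $X$.

\begin{thm}\label{thm:degenerate}
For each nonempty $X\subseteq V(G)$, the graph $G^2[X]$ has a vertex of degree at
most $\Delta+72$. That is, $G^2$ is $(\Delta+72)$-degenerate.
\end{thm}

Greedy coloring then gives $\chi(G^2)\le\Delta+73$. Together with
Lemma~\ref{lem:construction}, this proves the Main Theorem.

\subsection{A Counting Inequality}

\begin{keylem}
Every $A\subseteq V(G)$ satisfies
$\displaystyle\sum_{v\in V(G)}\bigl(|N(v)\cap A|-1\bigr)^+\le 8|A|$.
\end{keylem}

\begin{proof}
Embed $G$ in the plane. For each $v\notin A$, list its neighbors in $A$ as
$a_1,\dots,a_j$, in their order around $v$. For $1\le i<j$, draw a new edge
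$a_ia_{i+1}$ alongside the path $a_iva_{i+1}$. The new edges form a plane graph on
$A$, which is simple because no two vertices of $G$ have two common neighbors. So
the vertices outside $A$ contribute at most $3|A|$ to the sum.

Let $A'$ be the set of non-isolated vertices of $G[A]$. The vertices of $A$
contribute $2|E(G[A'])|-|A'|\le 6|A'|-|A'|\le5|A|$.
\end{proof}

\subsection{Averaging}\label{sec:averaging}

Fix a set $X$ of non-isolated vertices of $G$, and let $H=G^2[X]$. Give each
$v\in V(G)$ the \emph{weight} $w(v)=(|N[v]\cap X|-1)^+$, which is at most
$\Delta$. For each $x\in X$, choose a neighbor $h(x)\in N(x)$ of largest weight,
called the \emph{hub} of $x$, and define the \emph{excess} of $x$ by
\[
\exc(x)=\sum_{v\in N(x)\setminus\{h(x)\}}w(v).
\]
Let $O(x)=N_H(x)\setminus N[h(x)]$ be the set of \emph{outer neighbors} of $x$.
Every vertex of $N_H(x)$ lies in $N[v]$ for some $v\in N(x)$, and each such $N[v]$
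contains exactly $w(v)$ vertices of $X\setminus\{x\}$. Hence
\begin{equation}\label{eq:degree}
d_H(x)=w(h(x))+|O(x)|\qquad\text{and}\qquad |O(x)|\le\exc(x).
\end{equation}

\begin{lem}\label{lem:average}
We have $\sum_{v\in V(G)}w(v)\le9|X|$ and $\sum_{x\in X}\exc(x)\le72|X|$.
\end{lem}

\begin{proof}
The weight $w(v)$ equals $(|N(v)\cap X|-1)^+$ if $v\notin X$, and exceeds this by
at most 1 if $v\in X$. So the first bound is the Key Lemma with $A=X$.

For $i\ge1$, let $A_i=\{v:w(v)\ge i\}$. Each vertex $v$ lies in exactly $w(v)$ of
these sets, and if $A_i$ meets $N(x)$, then it contains $h(x)$. Thus
$\exc(x)=\sum_{i\ge1}(|N(x)\cap A_i|-1)^+$. Applying the Key Lemma to each $A_i$
gives
\[
\sum_{x\in X}\exc(x)\le\sum_{i\ge1}8|A_i|=8\sum_{v\in V(G)}w(v)\le72|X|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
If $X$ contains an isolated vertex of $G$, take that vertex. Otherwise, by
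Lemma~\ref{lem:average} some $x\in X$ has $\exc(x)\le72$, and
$d_H(x)\le\Delta+72$ by~\eqref{eq:degree}.
\end{proof}

\begin{rem}
\normalfont A planar graph with $n$ vertices and no 4-cycles has at most
$\frac{15}7n$ edges~\cite{Dowden}. Using this for $G[A']$ lowers the constant in
the Key Lemma to $\frac{44}7$. Since $\frac{44}7\cdot\frac{51}7<46$, the same proof
shows that $G^2$ is $(\Delta+45)$-degenerate.
\end{rem}

We end the section by recalling some other coloring parameters of a graph $F$. The
\emph{graph polynomial} is $\Phi_F=\prod_{uv\in E(F),\,u<v}(\xi_u-\xi_v)$, for any
fixed order of $V(F)$. A \emph{monomial of} $\Phi_F$ is one with nonzero
coefficient. The \emph{Alon--Tarsi number} $\AT(F)$ is the least $k$ such that
some monomial of $\Phi_F$ has all exponents less than $k$; this agrees with the
definition by orientations~\cite{AT}. The list-chromatic number and its online
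version, the paint number, satisfy
$\chi(F)\le\chi_\ell(F)\le\chi_p(F)\le\AT(F)$~\cite{AT,Schauz}.

An \emph{$f$-correspondence assignment} gives each vertex $v$ a list of $f(v)$
colors, and each edge a matching between the lists of its ends. A coloring for
this assignment picks one color from each list so that no two picked colors are
matched. The \emph{correspondence chromatic number} $\chi_{corr}(F)$ is the least
$k$ such that every assignment with $f\equiv k$ has a coloring. For a
$d$-degenerate graph all these parameters are at most $d+1$, so
Theorem~\ref{thm:degenerate} gives the following.

\begin{cor}
Each of $\chi_\ell(G^2)$, $\chi_p(G^2)$, $\AT(G^2)$, and $\chi_{corr}(G^2)$ is at
most $\Delta+73$.
\end{cor}

\section{Graphs with no 4-cycles and $\Delta$ large}\label{sec3}

\begin{thm}[\cite{CCP}]\label{thm:large}
There is a constant $\Delta_0$ such that every planar graph $G$ with no 4-cycles
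and with $\Delta\ge\Delta_0$ satisfies $\chi_p(G^2)\le\AT(G^2)\le\Delta+2$ and
$\chi_{corr}(G^2)\le\Delta+2$.
\end{thm}

As in~\cite{BCP,CCP}, we find two large cliques of $G^2$ with few edges between
them, and recolor them. We find the cliques by counting, with no analysis of
regions in the embedding, and one recoloring argument covers all the parameters.
We do not optimize $\Delta_0$. Our value is below $10^{66}$, but it is much larger
than the value of about $6\cdot10^{14}$ that comes from the proof in~\cite{CCP}.

\subsection{Two Tools}

The first tool is the arc-deletion operation of Zhou, Zhu, and Zhu~\cite{ZZZ}, a
relative of weak degeneracy~\cite{BL}. Let $F$ be a graph and let
$f:V(F)\to\mathbb Z$. A \emph{move} picks an edge $uv$ and an integer $s$ with
$1\le s\le f(v)$. It deletes $uv$, resets $f(v)$ to $s$, and lowers $f(u)$ by $s$.
Call $(F,f)$ \emph{clearable} if some sequence of moves deletes all edges and
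leaves $f$ positive everywhere. To \emph{settle} a vertex $v$ with $f(v)\ge1$ is to
make the move with $s=1$ on each remaining edge $uv$. This costs each remaining
neighbor of $v$ one unit, just as coloring $v$ greedily would.

The next lemma is from~\cite{ZZZ}, where the polynomial identity is taken
from~\cite{KP}. We include its proof.

\begin{lem}\label{lem:clear}
If $(F,f)$ is clearable, then every $f$-correspondence assignment of $F$ has a
coloring, and $\Phi_F$ has a monomial in which each $\xi_v$ has exponent less than
$f(v)$.
\end{lem}

\begin{proof}
We use induction on $|E(F)|$; the edgeless case is trivial. Let the first move use
$uv$ and $s$, and produce $(F-uv,f')$. Given an assignment, keep only $s$ colors at
$v$, and discard $s$ colors at $u$, including all that are matched to those kept at
$v$. By induction $F-uv$ has a coloring from the new lists, and it is also a
coloring of $F$.

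Next, let $\mu$ be the monomial of $\Phi_{F-uv}$ given by induction. Since
$\xi_v^s$ does not divide $\mu$, the product $\xi_u^s\mu$ is a monomial of
$(\xi_u^s-\xi_v^s)\Phi_{F-uv}$. This polynomial is a multiple of $\Phi_F$. So some
monomial of $\Phi_F$ divides $\xi_u^s\mu$, and its exponents are small enough.
\end{proof}

The second tool is a planar variant of the closure lemmas used for sparse
graphs~\cite{Drange}. For $U\subseteq V(G)$, a \emph{$U$-claw} is a subdivision of
$K_{1,3}$ in $G$ that meets $U$ exactly in its three leaves. Its other vertices are
\emph{inner}, and its vertex of degree 3 is its \emph{center}.

\begin{lem}\label{lem:claw}
Let $c_0=0$ and $c_r=(2r+1)(1+c_{r-1})$. For every $U\subseteq V(G)$, at most
$c_r|U|$ vertices are centers of $U$-claws with at most $r$ inner vertices.
\end{lem}

\begin{proof}
We use induction on $r$; the case $r=0$ is trivial. Take a maximal family of such
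claws whose sets of inner vertices are pairwise disjoint, say with $q$ members.
Contracting each of these sets gives a simple bipartite planar graph with $q+|U|$
vertices and $3q$ edges, so $q\le2|U|$. Form $U'$ by adding these sets to $U$. Then
$|U'|\le(2r+1)|U|$.

By maximality, every $U$-claw with at most $r$ inner vertices has an inner vertex
in $U'$. If its center is not in $U'$, then stopping each leg at its first vertex
in $U'$ gives a $U'$-claw with the same center and fewer inner vertices. So there
are at most $|U'|+c_{r-1}|U'|$ centers.
\end{proof}

\subsection{Outline of the Proof}

Let $c=9(1+c_5)$, let $t=180c^2$, and assume $\Delta\ge\Delta_0:=1728t^5$. By
Lemma~\ref{lem:clear}, it suffices to show that $(G^2,\Delta+2)$ is clearable.
Suppose not. Let $X$ be a minimal set such that $(H,\Delta+2)$ is not clearable,
where $H=G^2[X]$. For any nonempty $R\subseteq X$, we can clear $H-R$ and then
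settle all its vertices. Therefore
\begin{equation}\label{eq:minimal}
(H[R],f)\text{ is not clearable, where }f(x)=\Delta+2-|N_H(x)\setminus R|.
\end{equation}
Taking $R=\{x\}$ shows that $d_H(x)\ge\Delta+2$ for all $x\in X$. We use the
notation of Section~\ref{sec:averaging} for this set $X$. By~\eqref{eq:degree},
every $x\in X$ has at least two outer neighbors.

Let $B=\{v:w(v)\ge\Delta/2\}$ and $U_0=B\cup\{x\in X:\exc(x)>t\}$.
Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:sizes}
|B|\le18|X|/\Delta\qquad\text{and}\qquad|U_0|\le90|X|/t.
\end{equation}
Call the vertices of $X\setminus U_0$ \emph{tame}. If $x$ is tame, then
by~\eqref{eq:degree} we have $|O(x)|\le t$, $d_H(x)\le\Delta+t$, and
$w(h(x))\ge\Delta+2-t\ge\Delta/2$. All other neighbors of $x$ have weight at most
$t$, so $h(x)$ is the unique neighbor of $x$ in $B$. It follows that, for tame
vertices $x$ and $y$ adjacent in $H$,
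\begin{equation}\label{eq:outer}
y\in O(x)\quad\text{if and only if}\quad h(x)\ne h(y).
\end{equation}

For $b\in B$, let $K(b)$ be the set of tame vertices with hub $b$; it is a clique
of $H$. Call distinct vertices $b_1,b_2\in B$ a \emph{linked pair} if
$|K(b_1)|\ge4t^3$ and there are sets $Z_1\subseteq K(b_1)$ and
$Z_2\subseteq K(b_2)$, each of size $t$, such that
\[
O(z)\subseteq\{b_{3-i}\}\cup\bigl(K(b_{3-i})\setminus Z_{3-i}\bigr)
\qquad\text{for all }i\in\{1,2\}\text{ and }z\in Z_i.
\]
The next two propositions contradict each other, and so prove
Theorem~\ref{thm:large}.

\begin{prop}\label{prop:exists}
There is a linked pair.
\end{prop}

\begin{prop}\label{prop:reducible}
There is no linked pair.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:exists}: Finding a Linked Pair}

We first show that, for most vertices, all outer neighbors lie around a single
hub.

\begin{lem}\label{lem:onehub}
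If $U_0\subseteq U\subseteq V(G)$, then there is a set $\widehat U\supseteq U$ with
$|\widehat U|\le c|U|$ and with the following property. For each
$x\in X\setminus\widehat U$, some $b\in B$ satisfies
$O(x)\subseteq\{b\}\cup(K(b)\setminus U)$.
\end{lem}

\begin{proof}
Form $U^*$ from $U$ by adding the centers of all $U$-claws with at most five inner
vertices. Form $\widehat U$ from $U^*$ by adding all vertices with at least two
neighbors in $U^*$. The Key Lemma and Lemma~\ref{lem:claw} give
$|\widehat U|\le9|U^*|\le c|U|$. Fix $x\in X\setminus\widehat U$. Then $x$ is tame,
and $h(x)$ is the only vertex of $N[x]$ in $U^*$.

For $y\in O(x)$, define its \emph{root} $\rho(y)\in U$ to be $y$ if $y\in U$, and
$h(y)$ otherwise. Take a path of length at most two in $G$ from $x$ to $y$. Since
$y\notin N[h(x)]$, neither $\rho(y)$ nor the middle vertex of this path (if any) is
$h(x)$. In particular, the middle vertex is not in $U$. Appending the edge
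$y\rho(y)$ when $y\notin U$, we get a path $W_y$ from $x$ to $\rho(y)$ that meets
$U$ only in its last vertex.

Suppose that $y,y'\in O(x)$ have different roots. Let $v$ be the last vertex of
$W_{y'}$ that lies on $W_y$. The sets $\{y,\rho(y)\}$ and $\{y',\rho(y')\}$ are
disjoint, so $v$ is $x$ or one of the middle vertices. Thus
$v\in N[x]\setminus\{h(x)\}$. The edge $h(x)x$, the path $W_y$, and the part of
$W_{y'}$ from $v$ onward form a $U$-claw with center $v$ and at most five inner
vertices. So $v\in U^*$, a contradiction.

Hence all vertices of $O(x)$ have the same root $b$. Since $|O(x)|\ge2$, one of
them differs from $b$, and so has hub $b$ and is tame. Thus $b\in B$ and
$O(x)\subseteq\{b\}\cup(K(b)\setminus U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Let $U_1=\widehat{U_0}$ and $U_2=\widehat{U_1}$. By~\eqref{eq:sizes}, we have
$|U_2|\le90c^2|X|/t=|X|/2$. Let $J$ be the graph on the tame vertices formed by the
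edges of $H$ whose ends have different hubs. By~\eqref{eq:outer}, it has maximum
degree at most $t$. Each $x\in X\setminus U_2$ has two outer neighbors, and by
Lemma~\ref{lem:onehub} at most one of its outer neighbors is in $U_1$. So $x$ is
not isolated in $J-U_1$, and $J-U_1$ has at least $|X|/4$ edges. Choose an induced
matching $M$ of $J-U_1$ greedily. Each chosen edge rules out at most $2t^2$ edges,
so $|M|\ge|X|/(8t^2)$.

For each $xy\in M$, take a path of length at most two in $G$ from $x$ to $y$. It
avoids $B$, since a middle vertex in $B$ would equal both $h(x)$ and $h(y)$. These
paths are pairwise disjoint. Indeed, suppose the middle vertex of the path for $xy$
lies on the path for another edge of $M$. Then some end $x'$ of that edge is
adjacent in $H$ to both $x$ and $y$. As $h(x)\ne h(y)$, the vertex $x'$ is adjacent
in $J$ to $x$ or $y$, although $M$ is induced.

Extending each path to the hubs of its ends shows that the pairs $\{h(x),h(y)\}$,
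with $xy\in M$, are the edges of a planar graph on $B$. By~\eqref{eq:sizes}, there
are at most $3|B|\le54|X|/\Delta$ distinct pairs. So one pair $\{b_1,b_2\}$ arises
from at least $\Delta/(432t^2)\ge4t^3$ edges of $M$. Write these edges as $p_jq_j$,
with $p_j\in K(b_1)$ and $q_j\in K(b_2)$. Their ends avoid $U_1$, so
Lemma~\ref{lem:onehub}, with $U=U_0$, gives $O(p_j)\subseteq\{b_2\}\cup K(b_2)$ and
$O(q_j)\subseteq\{b_1\}\cup K(b_1)$. Let $Z_1=\{p_1,\dots,p_t\}$ and
$Z_2=\{q_{t+1},\dots,q_{2t}\}$. Since $M$ is induced, no edge of $H$ joins $Z_1$ to
$Z_2$. Thus $b_1,b_2$ is a linked pair.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reducible}: Linked Pairs are Reducible}

We color a large clique first and a small clique second. The few vertices of the
large clique that are adjacent to $Z_2$ can afford to avoid the entire lists of
their neighbors in $Z_2$.

\begin{proof}[Proof of Proposition~\ref{prop:reducible}]
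Suppose $b_1,b_2$ is a linked pair, with sets $Z_1$ and $Z_2$. Let
\[
P=K(b_1),\qquad P_0=P\cap N_H(Z_2),\qquad Q=Z_2\cup\bigl(K(b_2)\cap N_H(Z_1)\bigr).
\]
By~\eqref{eq:outer}, we have $|P_0|\le t^2$ and $|Q|\le2t^2$. Also
$P_0\cap Z_1=\varnothing$. Let $R=P\cup Q$ and define $f$ as in~\eqref{eq:minimal}.
We get a contradiction by clearing $(H[R],f)$.

In $H$, each $z\in Z_2$ has at most $\Delta$ neighbors in $N[b_2]$, and $|Q|-1$ of
these lie in $Q$. Its outer neighbors all lie in $P$, except possibly $b_1$. Hence
$f(z)\ge|Q|$. For each edge $uz$ with $u\in P_0$ and $z\in Z_2$, make the move that
resets $f(z)$ to $|Q|$ and lowers $f(u)$ by $|Q|$. This costs each vertex of $P_0$
at most $t|Q|\le2t^3$ in total.

Now settle the vertices of $R$ in the order
\[
P_0,\qquad P\setminus(P_0\cup Z_1),\qquad Z_1,\qquad Q\setminus Z_2,\qquad Z_2.
\]
We check that $f(x)\ge1$ when the turn of $x$ comes. Recall that
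$d_H(x)\le\Delta+t$.
\begin{itemize}
\item If $x\in P_0$, then $x$ has at least $|P|-t^2\ge3t^3$ later neighbors. So
$f(x)\ge\Delta+2-(\Delta+t-3t^3)-2t^3\ge1$.
\item If $x\in P\setminus(P_0\cup Z_1)$ or $x\in Q\setminus Z_2$, then $x$ has $t$
later neighbors, in $Z_1$ or $Z_2$ respectively. So $f(x)\ge\Delta+2-\Delta\ge1$.
\item If $x\in Z_1$, then its outer neighbors other than $b_2$ lie in $Q$, and come
later. So $f(x)\ge\Delta+2-(\Delta+1)=1$.
\item If $x\in Z_2$, then after the initial moves we have $f(x)\ge|Q|$, and the
only remaining neighbors of $x$ are the other $|Q|-1$ vertices of $Q$. So
$f(x)\ge1$.
\end{itemize}
Thus $(H[R],f)$ is clearable, contrary to~\eqref{eq:minimal}.
\end{proof}

\end{document}
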